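\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\kk}{\mathfrak k}
\newcommand{\s}{\mathfrak s}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\X}{\mathcal X}
\newcommand{\Lag}{\mathscr L}
\newcommand{\WZ}{\mathrm{WZ}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\PP}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
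\renewcommand{\d}{\mathrm d}

\title{Lagrangian multiforms for Hitchin systems\\ and their field-theoretic analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The unifying Lagrangian one-form of Caudrelier, Harland, Singh and Vicedo describes the Hitchin hierarchy for stable Higgs bundles with simple poles. We extend it to an explicit Lagrangian two-form which depends on a meromorphic one-form $\omega$ on a compact Riemann surface of any genus. The construction applies to every commuting family of local gauge-invariant Hamiltonians. It allows poles of any order and dihedral symmetry, and it needs no stability condition. For $\omega\neq0$, the Euler--Lagrange equations are exactly the zero-curvature equations of the hierarchy, and the exterior derivative of the two-form has a double zero on them. This gives Lagrangian multiforms for non-ultralocal hierarchies of affine Gaudin type and for affine Hitchin systems, and a multiform version of $4$d Chern--Simons theory.

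For $\omega=0$ we recover the unifying one-form, now with irregular poles, and find the optimal replacement for stability. A critical point solves the Lax hierarchy if and only if the dimension of its automorphism algebra is constant in time, and the Lax connection can then be chosen flat. An example shows that this condition is not automatic.
\end{abstract}

\section{Introduction}

An integrable model is normally one member of a hierarchy of commuting flows. In Hamiltonian language this is the involutivity of a family of Hamiltonians. Lobb and Nijhoff \cite{LN} proposed a variational counterpart, the \emph{Lagrangian multiform}. It is a $d$-form on the space of all the independent variables of the hierarchy. Solutions are required to make its action critical on every $d$-dimensional submanifold, and the form must be closed on solutions. Mechanical systems correspond to $d=1$, and field theories in $1+1$ dimensions to $d=2$.

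\subsection{Hitchin systems in the Lagrangian framework}

Singh's thesis \cite{Si}, based on \cite{CDS,CSV,CHSV}, culminates in a \emph{unifying Lagrangian one-form} for the Hitchin system \cite{Hi} on a Riemann surface with marked points. The main result about it \cite[Theorem 6.2.3]{Si}, first proved in \cite{CHSV}, is that its equations of motion are Lax equations $\partial_{t^i}L=[M_i,L]$, in which the $M_i$ are unique and have zero curvature.

That theorem has three restrictions. First, the poles of $L$ are simple; higher poles and cyclotomic symmetry are treated only in genus zero \cite{CSV}. Second, the Higgs bundle is assumed \emph{stable}, in the sense that it has no infinitesimal automorphisms. This is what yields the zero-curvature equations. Third, the phase space is finite-dimensional.

\subsection{Field theories in the Lagrangian framework}

The field-theoretic analogue of a Higgs field is an operator $\omega\partial_x-L$, where $\omega$ is a meromorphic one-form. Such operators underlie zero-curvature equations on algebraic curves \cite{Kr}, affine Higgs bundles \cite{LOZ}, dihedral affine Gaudin models \cite{Vi} and $4$d Chern--Simons theory \cite{CY,BSV}. When $\omega$ has zeros the models are non-ultralocal. Local charges in involution are then attached to the zeros \cite{EHMM,Ev,LMV}; see also \cite{ZHW}. The actions derived from $4$d Chern--Simons theory, including the recent ones of \cite{Bi}, describe one flow at a time.

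Lagrangian two-forms have been constructed systematically for ultralocal hierarchies \cite{CStV} and for hierarchies with a constant Hamiltonian operator \cite{VV}. They can also be built from the variational symmetries of a given Lagrangian \cite{SNC,PV}. We borrow two ideas from these last works: the coefficients of $\d t^i\wedge\d t^j$ should come from fluxes of conservation laws, and the exterior derivative should vanish to second order on solutions. Finding multiforms for dihedral affine Gaudin models, for $4$d Chern--Simons theory and for affine Higgs bundles is posed as open in \cite[Chapter 8]{Si}. To our knowledge it has remained so.

\subsection{Structure of the paper}

We lift all three restrictions. Section \ref{sec:setup} contains the geometric setup, and the results are arranged as follows.
\begin{itemize}
\item In Section \ref{sec:two} we introduce the unifying two-form and prove the main result, Theorem \ref{thm:main}, which gives its Euler--Lagrange equations and the closure relation. We then show that the flows are compatible, incorporate dihedral symmetry, and make the connection with $4$d Chern--Simons theory.
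\item In Section \ref{sec:red} we remove the Lagrange multiplier under a nondegeneracy condition. This leaves a two-form in unconstrained phase-space fields (Theorem \ref{thm:red}).
\item In Section \ref{sec:one} we set $\omega=0$. Theorem \ref{thm:one} extends \cite[Theorem 6.2.3]{Si} to irregular poles and replaces stability by a necessary and sufficient condition. Proposition \ref{prop:counter} shows that stability cannot simply be deleted.
\item In Section \ref{sec:ex} we check the hypotheses for the two standard kinds of local Hamiltonians and work out the hierarchy of the principal chiral model.
\end{itemize}

\section{Geometric setup}\label{sec:setup}

In this section we fix the data that define a hierarchy and prove two lemmas, one analytic and one algebraic.

\subsection{Loop algebras and defects}

Let $C$ be a compact connected Riemann surface. Let $G$ be a connected complex reductive matrix group, and let $\langle\,,\rangle$ be a nondegenerate invariant symmetric form on its Lie algebra $\g$. Fix a finite non-empty set $S\subset C$. Let $U_0$ be a disjoint union of coordinate discs centred at the points of $S$, with the coordinate on each denoted by $\xi$, and put $U_1=C\setminus S$.

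We write $\dd$, $\dd_+$, $\dd_-$ for the Lie algebras of holomorphic $\g$-valued functions on $U_0\cap U_1$, $U_0$, $U_1$ respectively. The corresponding spaces of holomorphic one-forms are $\dd'$, $\dd'_+$, $\dd'_-$. The pairing
\[
(L,X)=\sum_{\mathsf p\in S}\Res_{\mathsf p}\langle L,X\rangle,\qquad L\in\dd',\ X\in\dd,
\]
is nondegenerate and invariant, and the annihilator of $\dd_\pm$ is $\dd'_\pm$. For $\dd_-$ this is the strong residue theorem. It also follows from Lemma \ref{lem:family}(iii) below, on taking $\gamma=1$ and $m\to\infty$.

Let $\omega$ be a meromorphic one-form on $C$, possibly zero, with poles in $S$. Put $\PP XY=(\omega X,Y)$. By the residue theorem, $\PP{\dd_-}{\dd_-}=0$.

\begin{definition}
A \emph{defect} is a pair $(\kk,\Lambda)$, where $\kk\subset\dd_+$ is a Lie subalgebra with $\PP\kk\kk=0$, such that $\xi^m\dd_+\subset\kk$ and $\Lambda\in\xi^{-m}\dd'_+$ for all large $m$.
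\end{definition}

On $U_0$ the Lax matrix $L$ will take values in $\Lambda+\kk^\perp$, where $\kk^\perp\subset\xi^{-m}\dd'_+$ is the annihilator of $\kk$. Note that $(\kk^\perp)^\perp=\kk$. We also need the stabiliser
\[
\s=\{k\in\kk:(\Lambda,[k,\kk])=0\}\supset\xi^m\dd_+ .
\]

\begin{remark}\label{rem:defects}
For $\omega=0$ and $\kk=\dd_+$, the defect prescribes the polar part of $L$, as in a Hitchin system with poles of any order. For $\Lambda=0$ and $\kk=\{X\in\dd_+:\omega X\in\dd'_+\}$, it says that the poles of $L$ are bounded by those of $\omega$. On $\mathbb CP^1$ this is the form of the Lax matrix of an affine Gaudin model with twist one-form $\omega$. Larger subalgebras $\kk$ are the isotropic boundary conditions of $4$d Chern--Simons theory \cite{BSV}.
\end{remark}

\subsection{Families of bundles}

Throughout, all fields are holomorphic along $C$ and jointly smooth in all variables.

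\begin{lemma}\label{lem:family}
Let $\gamma:U_0\cap U_1\to G$ depend smoothly on a parameter $u$. For each $u_0$ and each large $m$, the following hold for $u$ near $u_0$.
\begin{enumerate}
\item[(i)] The spaces $\X=\{X\in\dd_-:\Ad_\gamma X\in\xi^{-m}\dd_+\}$ form a smooth vector bundle of finite rank.
\item[(ii)] Every smooth family $Y\in\dd$ equals $\Ad_\gamma Y_-+Y_+$ for some smooth $Y_-\in\dd_-$ and $Y_+\in\xi^{-m}\dd_+$.
\item[(iii)] Every smooth family $Y\in\dd'$ that annihilates $\Ad_\gamma\X$ equals $\Ad_\gamma Y_-+Y_+$ for unique $Y_-\in\dd'_-$ and $Y_+\in\xi^m\dd'_+$, and these are smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal E_u$ be the self-dual vector bundle with transition function $\Ad_\gamma$. The Stein cover $\{U_0,U_1\}$ computes its cohomology, and $\X=H^0(\mathcal E_u(mS))$. We use the theorems of Kodaira and Spencer \cite{KS} on smooth families of holomorphic bundles. They state that the dimensions of the cohomology groups are upper semicontinuous, and that where these are constant the harmonic projectors and Green operators depend smoothly on the parameter.

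For large $m$ we have $H^1(\mathcal E_u(mS))=0$ at $u_0$, hence nearby. By Riemann--Roch, $\dim\X$ is then constant. Serre duality gives $H^0(K_C\otimes\mathcal E_u(-mS))=0$ and $H^1(K_C\otimes\mathcal E_u(-mS))=\X^*$. This proves the three statements for each fixed $u$. The splittings are obtained by cutting off $Y$ and solving a $\bar\partial$-equation with the Green operator, so they are smooth in $u$.
\end{proof}

\subsection{Local hierarchies}

The multitime $T$ is an open box in $\mathbb R^{1+n}$ with coordinates $x,t^1,\dots,t^n$. We write $\partial_i=\partial_{t^i}$, $\d_t=\d t^i\wedge\partial_i$ and $\d=\d x\wedge\partial_x+\d_t$, summing over repeated indices. Pairings and brackets of forms on $T$ include a wedge product. The differential along $C$ in an element of $\dd'$ is part of the coefficient and produces no signs.

For a function $L$ with values in $\Lambda+\kk^\perp$, put $DX=\omega\partial_xX+[X,L]$. For functions $X,Y$ with values in $\dd$ and $k,k'$ with values in $\kk$, we have
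\begin{equation}\label{eq:D}
(DX,Y)+(DY,X)=\partial_x\PP XY,\qquad (Dk,k')=-(\Lambda,[k,k']).
\end{equation}
For one-forms the first identity reads $(DX,Y)-(DY,X)=\partial_x\PP XY$. The second shows that
\begin{equation}\label{eq:s}
\text{for }k\in\kk,\qquad Dk\in\kk^\perp\iff k\in\s .
\end{equation}

A \emph{local function} is a polynomial in finitely many Laurent coefficients of $L,\partial_xL,\dots$ at the points of $S$. We write $\delta_b$ for the derivative along $\delta L=b$, where $b$ is a $\kk^\perp$-valued function. If $H_i$ is local, integration by parts gives
\begin{equation}\label{eq:V}
\delta_bH_i=(b,V_i)+\partial_x\big(\alpha_i(b)\big).
\end{equation}
Here $V_i$ is a Laurent polynomial on each disc, with local coefficients, and is unique modulo $\kk$. The map $\alpha_i$ is a linear differential operator with local coefficients, acting on finitely many Laurent coefficients of $b$.

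\begin{definition}\label{def:hier}
Local functions $H_1,\dots,H_n$ form a \emph{local hierarchy} if the $V_i$ can be chosen so that, for all $L$,
\begin{enumerate}
\item[(H1)] $DV_i\in\kk^\perp$;
\item[(H2)] $(DV_i,V_j)$ is the $x$-derivative of a local function.
\end{enumerate}
\end{definition}

\begin{remark}
These conditions say only that the functionals $\int H_i\,\d x$ are gauge-invariant and in involution. Indeed, by \eqref{eq:D}, invariance under $\delta L=Dk$ with $k\in\s$ means that $DV_i$ annihilates $\s$. The form $(\Lambda,[\cdot,\cdot])$ is nondegenerate on $\kk/\s$, so (H1) can then be arranged by adding a $\kk$-valued term to $V_i$. Condition (H2) says that $\int H_j\,\d x$ is conserved by the flow $\partial_iL=DV_i$.
\end{remark}

Fix a local hierarchy and put $H=H_i\,\d t^i$ and $V=V_i\,\d t^i$. By (H2) there is a two-form $Q=\sum_{i<j}Q_{ij}\,\d t^i\wedge\d t^j$ with local coefficients such that
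\begin{equation}\label{eq:Q}
(DV,V)=2\,\partial_xQ .
\end{equation}
Define $\varpi_j(a,b)=(\delta_a\alpha_j)(b)-(\delta_b\alpha_j)(a)$. For form-valued arguments we set $\alpha(b)=\alpha_j(b)\wedge\d t^j$ and $\varpi(a,b)=\varpi_j(a,b)\wedge\d t^j$, with the differentials of $a$ written before those of $b$. Thus $\varpi$ is symmetric on one-forms. For a one-form $a$ we put $\delta_a=\d t^i\wedge\delta_{a_i}$.

\begin{lemma}\label{lem:local}
Let $k=k_i\,\d t^i$ be any $\s$-valued one-form, and put $M=V+k$. Then $DM\in\kk^\perp$, and the following hold.
\begin{enumerate}
\item[(a)] $\delta_bQ=\half\PP{\delta_bV}V+\PP{\delta_bV}k+\varpi(DM,b)$ for all $b$.
\item[(b)] $\delta_{DM}V-\half[M,M]\in\kk$.
\item[(c)] The three-form $\Psi=\half\varpi(DM,DM)-\tfrac16\PP M{[M,M]}$ is constant and independent of $L$ and $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from (H1) and \eqref{eq:s}. The symmetry of the second derivative of $H_j$ gives
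\begin{equation}\label{eq:varpi}
\partial_x\varpi_j(a,b)=(a,\delta_bV_j)-(b,\delta_aV_j).
\end{equation}
Write $\delta=\delta_b$, so that $\delta(DV)=D\delta V+[V,b]$. Let $\Xi(b)$ be the right-hand side of (a) minus the left-hand side. By \eqref{eq:D}, \eqref{eq:Q} and \eqref{eq:varpi},
\begin{align*}
\partial_x\Xi(b)&=\half(D\delta V,V)-\half(DV,\delta V)+(D\delta V,k)-(Dk,\delta V)\\
&\quad+(DM,\delta V)-(b,\delta_{DM}V)-\half(D\delta V+[V,b],V)-\half(DV,\delta V)\\
&=(D\delta V,k)-(b,\delta_{DM}V)+\half(b,[V,V]).
\end{align*}
Varying the identity $(DV,k)=0$ gives $(D\delta V,k)=(b,[V,k])$. Since $(b,[k,k])=0$, we obtain
\[
\partial_x\Xi(b)=-\big(b,\ \delta_{DM}V-\half[M,M]\big).
\]
The right-hand side contains no derivatives of $b$. If $\Xi$ were a non-zero differential operator of order $r\ge0$, the left-hand side would have order $r+1$. Hence $\Xi=0$, which proves both (a) and (b).

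For (c), we use \eqref{eq:varpi}, then (b) together with $DM\in\kk^\perp$, and then the Jacobi identity:
\[
\partial_x\varpi(DM,DM)=2(DM,\delta_{DM}V)=(DM,[M,M])=\tfrac13\partial_x\PP M{[M,M]}.
\]
So the coefficients of $\Psi$ are differential polynomials in $L$ and $k$ whose total derivatives vanish. They are therefore constants.
\end{proof}

\section{Unifying Lagrangian two-form}\label{sec:two}

We now define the two-form and prove that it is a Lagrangian multiform. No stability or genericity condition is imposed in this section.

\subsection{Euler--Lagrange equations and closure relation}

The fields on $T$ are
\begin{itemize}
\item a transition function $\gamma:U_0\cap U_1\to G$;
\item a Lax matrix $L\in\Lambda+\kk^\perp$;
\item a Lagrange multiplier $M^1=M^1_i\,\d t^i$ with $M^1_i\in\dd_-$.
\end{itemize}
They are varied independently. Put $\theta=\gamma^{-1}\d\gamma$ and $\sigma=\partial_x\gamma\,\gamma^{-1}$. Changing trivialisation turns $L$ and $M^1$ into
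\[
L^1=\Ad_\gamma^{-1}(L-\omega\sigma)\in\dd',\qquad N=\Ad_\gamma M^1+\d_t\gamma\,\gamma^{-1}.
\]
Fix a projector $\Pi$ of $\dd$ onto $\s$. We take it to be the Laurent projection onto $\xi^m\dd_+$ plus a map depending on finitely many coefficients. Set
\[
k=\Pi(N-V),\qquad M^0=V+k,\qquad \eps=N-M^0 .
\]
For a one-form $X=X_i\,\d t^i$, let $F(X)=\d_tX-\half[X,X]$ and $E(X)=\d_tL-DX$. Put $F^1=F(M^1)$ and $E^1=\d_tL^1-\omega\partial_xM^1-[M^1,L^1]$. Gauge covariance gives
\begin{equation}\label{eq:cov}
F(N)=\Ad_\gamma F^1,\qquad E(N)=\Ad_\gamma E^1 .
\end{equation}

The Wess--Zumino term $\WZ$ is a primitive on $T$ of the closed form $\frac16\PP\theta{[\theta,\theta]}$. As usual, it is varied by the rule $\delta\WZ=\half\PP\eta{[\theta,\theta]}$, where $\eta=\gamma^{-1}\delta\gamma$. Let $\psi$ be a field-independent primitive of the constant form $\Psi$. The \emph{unifying Lagrangian two-form} is
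\begin{equation}\label{eq:Lag}
\begin{split}
\Lag={}&\d x\wedge\big[(L-\half\omega\sigma,N)-H\big]+\half\PP{M^1}\theta+\half\WZ\\
&+\half\PP VN+\half\PP k{N-V}-Q-\alpha(\d_tL)-\psi .
\end{split}
\end{equation}
A configuration is \emph{critical} if $\delta\int_\Sigma\Lag=0$ for every compact oriented surface $\Sigma\subset T$ and every variation that vanishes near $\partial\Sigma$.

\begin{theorem}\label{thm:main}
For every $C$, $\omega$, defect and local hierarchy, the following hold.
\begin{enumerate}
\item[(i)] A configuration is critical for $\Lag$ if and only if, for all $i,j$,
\begin{subequations}\label{eq:EL}
\begin{gather}
L^1\in\dd'_-,\qquad \Ad_\gamma M^1_i+\partial_i\gamma\,\gamma^{-1}\in V_i+\kk,\label{eq:ELa}\\
\partial_iL^1-\omega\,\partial_xM^1_i=[M^1_i,L^1],\label{eq:ELb}\\
\omega\,\big(\partial_iM^1_j-\partial_jM^1_i-[M^1_i,M^1_j]\big)=0.\label{eq:ELc}
\end{gather}
\end{subequations}
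In that case $\eps=0$.
\item[(ii)] Put $M_s=M^0+s\eps$. The identity
\begin{equation}\label{eq:dL}
\begin{split}
\d\Lag={}&\int_0^1\Big(\PP{F(M_s)}\eps-\d x\wedge(E(M_s),\eps)\Big)\,\d s\\
&-\half\varpi\big(E(M^0),E(M^0)\big)-\d x\wedge(L^1,F^1)
\end{split}
\end{equation}
holds off shell. In particular, $\d\Lag=0$ on every critical configuration.
\end{enumerate}
\end{theorem}

\begin{proof}
We write $\equiv$ for equality up to the differential of a one-form that is local and linear in the variation. Such terms do not contribute to $\delta\int_\Sigma\Lag$.

\emph{Step 1: the Wess--Zumino term.} Put $W=\PP{M^1}\theta+\WZ$ and $B=\Ad_\gamma(M^1+\theta)=N+\sigma\,\d x$. We claim that
\begin{equation}\label{eq:W}
\delta W\equiv\PP{\delta B}B+2\PP\eta{F^1+\d x\wedge\partial_xM^1},\qquad
\d W=\PP B{\d B}-\tfrac13\PP B{[B,B]}.
\end{equation}
To check this, use the isotropy of $\dd_-$ and the relations
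\[
\d\theta=-\half[\theta,\theta],\qquad \delta\theta=\d\eta+[\theta,\eta],\qquad \Ad_\gamma^{-1}\delta B=\delta M^1+\d\eta-[M^1,\eta].
\]
After integration by parts, both sides of the first formula become
\[
\PP{\delta M^1}\theta+\PP\eta{\d M^1+[M^1,\theta]+\half[\theta,\theta]}.
\]
Both sides of the second equal $\PP\theta{\d M^1}+\half\PP{M^1}{[\theta,\theta]}+\frac16\PP\theta{[\theta,\theta]}$.

\emph{Step 2: the first variation.} Put $Z=\half\PP VN+\half\PP k{N-V}-Q$. The pairing $\PP\cdot\cdot$ is skew on one-forms and $\PP{\delta k}k=0$, so
\[
\PP{\delta N}N+\delta\PP VN+\delta\PP k{N-V}
=\PP{\delta N}\eps+\PP{\delta V}{\eps+V+2k}+\PP{\delta k}\eps .
\]
Together with Lemma \ref{lem:local}(a), this gives
\begin{equation}\label{eq:Z}
\half\PP{\delta N}N+\delta Z=\half\PP{\delta N+\delta M^0}\eps-\varpi(DM^0,\delta L).
\end{equation}
Since $\d x\wedge\partial_x(\alpha(\delta L))\equiv-\d_t(\alpha(\delta L))$, equation \eqref{eq:V} gives
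\[
-\d x\wedge\delta H-\delta\big(\alpha(\d_tL)\big)\equiv-\d x\wedge(\delta L,V)+\varpi(\d_tL,\delta L).
\]
Next, $\PP{\delta B}B=\PP{\delta N}N+\d x\wedge(\PP{\delta\sigma}N-\PP\sigma{\delta N})$. Half of the $\d x$-term here combines with $\d x\wedge\delta(L-\half\omega\sigma,N)$ to give $\d x\wedge[(\delta L,N)+(L-\omega\sigma,\delta N)]$. Moreover,
\begin{align*}
\d x\wedge(L-\omega\sigma,\delta N)&=\d x\wedge\big(L^1,\delta M^1+\d_t\eta-[M^1,\eta]\big)\\
&\equiv\d x\wedge\big[(L^1,\delta M^1)-(\d_tL^1-[M^1,L^1],\eta)\big].
\end{align*}
Adding these contributions to the remaining term from \eqref{eq:W}, we find
\begin{equation}\label{eq:var}
\begin{split}
\delta\Lag\equiv{}&\d x\wedge\big[(\delta L,N-V)+(L^1,\delta M^1)-(E^1,\eta)\big]\\
&+\PP\eta{F^1}+\half\PP{\delta N+\delta M^0}\eps+\varpi\big(E(M^0),\delta L\big).
\end{split}
\end{equation}
The second line contains no $\d x$.

\emph{Step 3: the Euler--Lagrange equations.} On an $(x,t^i)$-plane only the first line of \eqref{eq:var} survives. The variations $\delta L\in\kk^\perp$, $\delta M^1_i\in\dd_-$ and $\eta\in\dd$ are arbitrary. So criticality on all such planes is equivalent to \eqref{eq:ELa} and \eqref{eq:ELb}.

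Assume these equations. Then $N-V\in\kk$, and $D(N-V)=\d_tL-DV\in\kk^\perp$ by \eqref{eq:cov} and (H1). By \eqref{eq:s} we have $N-V\in\s$. Hence $\eps=0$ and $E(M^0)=E(N)=0$, and \eqref{eq:var} reduces to $\delta\Lag\equiv\PP\eta{F^1}$. Criticality on the $(t^i,t^j)$-planes now forces \eqref{eq:ELc}. Conversely, \eqref{eq:ELc} gives $\delta\Lag\equiv0$, hence criticality on every surface. This proves (i).

\emph{Step 4: the exterior derivative.} Expanding the second formula in \eqref{eq:W} gives
\[
\d W=\PP{\d_tN}N-\tfrac13\PP N{[N,N]}
+\d x\wedge\big[2\PP\sigma{F(N)}+\PP{\partial_xN}N-\d_t\PP\sigma N\big].
\]
Write $\d\Lag=\d x\wedge A_2+A_3$, where $A_2$ and $A_3$ contain no $\d x$. We have
\[
\d_t(L,N)=(\d_tL,N)+\big(L,F(N)+\half[N,N]\big),\qquad \d_tH=(\d_tL,V)+\partial_x\big(\alpha(\d_tL)\big),
\]
and $(\d_tL,k)=0$. Therefore
\[
A_2=-(L^1,F^1)-(\d_tL,\eps)+\half(DN,N)+\partial_xZ .
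\]
By \eqref{eq:D}, \eqref{eq:Q} and the fact that $DV$ and $DM^0$ lie in $\kk^\perp$,
\begin{align*}
(DN,N)&=(DN+DM^0,\eps)+(DM^0,V)-\partial_x\PP{M^0}N\\
&=(DN+DM^0,\eps)+\partial_x\big(2Q+\PP kV-\PP{M^0}N\big)\\
&=(DN+DM^0,\eps)-2\,\partial_xZ .
\end{align*}
Thus $A_2=-(L^1,F^1)-\int_0^1(E(M_s),\eps)\,\d s$.

To compute $A_3$, apply \eqref{eq:Z} with $\delta=\partial_i$ and multiply by $\d t^i$ on the left. Since $\d_t(\alpha(\d_tL))=\half\varpi(\d_tL,\d_tL)$, we get
\[
A_3=\half\PP{\d_t(N+M^0)}\eps+\varpi(DM^0,\d_tL)-\half\varpi(\d_tL,\d_tL)-\tfrac16\PP N{[N,N]}-\Psi .
\]
Substitute $\Psi$ from Lemma \ref{lem:local}(c) with $M=M^0$. The terms in $\varpi$ combine into $-\half\varpi(E(M^0),E(M^0))$. The others combine into $\int_0^1\PP{F(M_s)}\eps\,\d s$, because $\partial_s\PP{M_s}{[M_s,M_s]}=3\PP{[M_s,M_s]}\eps$. This proves \eqref{eq:dL}.

On a critical configuration, $\eps$ and $E(M^0)$ vanish, and $L^1\in\dd'_-$ annihilates $F^1\in\dd_-$. Hence $\d\Lag=0$.
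\end{proof}

\begin{remark}
For $\omega\ne0$, all the zero-curvature equations are themselves Euler--Lagrange equations, which is why stability plays no role. Each term of \eqref{eq:dL} is then bilinear in quantities that vanish on shell. In the last term these are $F^1$ and the class of $L^1$ modulo $\dd'_-$. So \eqref{eq:dL} is a field-theoretic counterpart of the double zero identity of \cite{CDS}.
\end{remark}

\subsection{Compatibility and dihedral symmetry}

The system \eqref{eq:EL} is overdetermined, so we check that it places no hidden condition on the initial data.

\begin{proposition}\label{prop:formal}
Let $\gamma$ and $L\in\Lambda+\kk^\perp$ be given at $t=0$ as smooth functions of $x$, with $L^1\in\dd'_-$. They extend to a solution of \eqref{eq:EL} in formal power series in $t^1,\dots,t^n$, with $M^1=0$.
\end{proposition}

\begin{proof}
Suppose we have series in $t^1,\dots,t^{j-1}$ for which $L^1$ is independent of these times and $Y_i=N_i-V_i\in\s$ for $i<j$. Extend them in $t^j$ by
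\[
\partial_jL=DV_j,\qquad \partial_j\gamma=V_j\gamma .
\]
By (H1), $L$ stays in $\Lambda+\kk^\perp$. By \eqref{eq:cov}, $L^1$ is independent of $t^j$. Hence $E(N)=0$ and $F(N)=0$ in the first $j$ times. Since $N_j=V_j$, these equations give
\[
\partial_jY_i=\delta_{DN_i}V_j-\delta_{DN_j}V_i-[N_i,N_j],\qquad DY_i=\partial_iL-DV_i\in\kk^\perp .
\]
Suppose that $Y_i\in\s$ modulo $(t^j)^r$, as is the case for $r=1$. The first equation and Lemma \ref{lem:local}(b) give $Y_i\in\kk$ modulo $(t^j)^{r+1}$. The second equation and \eqref{eq:s} improve this to $Y_i\in\s$ modulo $(t^j)^{r+1}$. Induction on $r$, and then on $j$, completes the proof.
\end{proof}

Now let a finite group $\Gamma$ act by automorphisms on $C$ and on $G$. Each element is to act holomorphically on both or antiholomorphically on both. Assume that $\Gamma$ preserves $S$, $U_0$, $\langle\,,\rangle$, $\omega$, $\kk$, $\Lambda+\kk^\perp$ and the $H_i$, with complex conjugation understood for the antiholomorphic elements. Cyclic groups give cyclotomic models. Dihedral groups give the equivariance and reality conditions of \cite{Vi}.

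\begin{corollary}\label{cor:dihedral}
Theorem \ref{thm:main} remains true when the fields and their variations are required to be $\Gamma$-equivariant.
\end{corollary}

\begin{proof}
Only the necessity of \eqref{eq:EL} needs an argument. The quantities $N-V$ modulo $\kk$, $L^1$, $E^1$ and $\omega F^1$ are equivariant. The pairing of such a quantity with a variation has the same real part as its pairing with the $\Gamma$-average of that variation. So if it annihilates all equivariant variations, it annihilates all variations, by complex linearity. Step 3 above then applies unchanged.
\end{proof}

\subsection{Relation to 4d Chern--Simons theory}

Suppose that $\omega\ne0$ and $L^1\in\dd'_-$. Away from $S$ and the zeros of $\omega$, we have the one-forms $M^0+(L/\omega)\,\d x$ over $U_0$ and $M^1+(L^1/\omega)\,\d x$ over $U_1$. In the trivialisation over $U_0$, the second exceeds the first by $\eps$.

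Let $f$ be a radial function on each disc that rises from $0$ to $1$ across a thin annulus free of zeros of $\omega$. Define
\[
A=-\big(M^0+(L/\omega)\,\d x+f\eps\big)\ \text{ on }U_0,\qquad A=-\big(M^1+(L^1/\omega)\,\d x\big)\ \text{ outside }U_0 .
\]
This is a connection, with the singularities just described, on the bundle over $C\times T$ with transition function $\gamma$. Let $F_A$ be its curvature.

\begin{proposition}\label{prop:CS}
If the $H_i$ contain no $x$-derivatives, so that we may take $\alpha=0$, then
\[
\d\Lag=\frac{\mathrm i}{4\pi}\int_C\omega\wedge\langle F_A,F_A\rangle .
\]
\end{proposition}

\begin{proof}
A term of degree two along $C$ must contain $\d\bar\xi$, which occurs only through $\d f$. The relevant part of the integrand is therefore
\[
2\,\omega\wedge\d f\wedge\big\langle F(M_s)-\d x\wedge E(M_s)/\omega,\ \eps\big\rangle\big|_{s=f}.
\]
Integrate first over circles and then radially. The result is $-4\pi\mathrm i$ times the integral in \eqref{eq:dL}. The other two terms of \eqref{eq:dL} vanish by assumption.
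\end{proof}

The form $\langle F_A,F_A\rangle$ is the differential of the Chern--Simons form. So the action of $\Lag$ on the boundary of a three-dimensional region of $T$ is the $4$d Chern--Simons action of $A$, defined in the usual way for a non-trivial bundle by integration over that region. In this sense \eqref{eq:Lag} is a multiform for $4$d Chern--Simons theory with defects.

\section{Lagrangian two-forms from reduction}\label{sec:red}

In this section we solve the constraint $L^1\in\dd'_-$ and express $M^1$ through the remaining fields. We work near a transition function $\gamma_*$ such that
\begin{equation}\label{eq:nondeg}
\kk\cap\Ad_{\gamma_*}\dd_-=0 .
\end{equation}
By Lemma \ref{lem:family}(ii), $\kk\dotplus\Ad_{\gamma_*}\dd_-$ has a finite-dimensional complement in $\dd$. Let $f_1,\dots,f_r$ be a basis of such a complement, and let $\{e_b\}$ be a basis of a complement of $\s$ in $\kk$. Put
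\[
\gamma(q,\varphi)=\exp(\varphi^be_b)\exp(q^af_a)\,\gamma_*,\qquad \vartheta_a=\partial_{q^a}\gamma\,\gamma^{-1}.
\]
For small $(q,\varphi)$, the elements $\partial_{\varphi^b}\gamma\,\gamma^{-1}$ span a complement of $\s$ in $\kk$, and
\begin{equation}\label{eq:dec}
\dd=\kk\dotplus\Ad_\gamma\dd_-\dotplus\operatorname{span}\{\vartheta_a\}.
\end{equation}
To see \eqref{eq:dec}, use Lemma \ref{lem:family}(ii) to replace each $\vartheta_a$ by an element of $\xi^{-m}\dd_+$. The decomposition then says that a smoothly varying linear map $\X\oplus\mathbb C^r\to\xi^{-m}\dd_+/\kk$ is bijective, which is an open condition.

Given fields $(q^a,p_a,\varphi^b)$ on $T$, there are now unique $L\in\Lambda+\kk^\perp$, $M^1_i\in\dd_-$ and scalars $v^a_i$ such that
\begin{equation}\label{eq:sub}
L^1\in\dd'_-,\qquad (L-\half\omega\sigma,\vartheta_a)=p_a,\qquad V_i\in\kk+\Ad_\gamma M^1_i+v^a_i\vartheta_a .
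\end{equation}
Indeed, the transpose of the above linear map fixes $L$ modulo $\xi^m\dd'_+$, and Lemma \ref{lem:family}(iii) fixes the rest. The last condition is solved by \eqref{eq:dec}. All these quantities are smooth functions of $(q,p,\varphi)$ and finitely many $x$-derivatives.

Substituting them into \eqref{eq:Lag} defines a two-form $\Lag_{\rm red}$. Since $(L^1,M^1)=0$, its coefficient of $\d x\wedge\d t^i$ is
\begin{equation}\label{eq:Lxi}
\Lag_{xi}=p_a\,\partial_iq^a+\big(L-\half\omega\sigma,\partial_{\varphi^b}\gamma\,\gamma^{-1}\big)\,\partial_i\varphi^b+\half\WZ_{xi}-H_i .
\end{equation}
We may take $\WZ$ to be the pullback of a two-form in the variables $(q,\varphi)$. Then \eqref{eq:Lxi} involves no time derivative other than $\partial_i$.

\begin{theorem}\label{thm:red}
For fields $(q,p,\varphi)$, the following are equivalent:
\begin{enumerate}
\item[(a)] they are critical for $\Lag_{\rm red}$;
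\item[(b)] they solve the standard Euler--Lagrange equations of every $\Lag_{xi}$;
\item[(c)] the configuration \eqref{eq:sub} solves \eqref{eq:EL}, and $F^1=0$.
\end{enumerate}
When these hold, $\d\Lag_{\rm red}=0$.
\end{theorem}

\begin{proof}
Clearly (a) implies (b). The substitution \eqref{eq:sub} is local, so by Theorem \ref{thm:main} condition (c) implies (a) and the closure relation.

Assume (b). By \eqref{eq:var}, the first variation of $\Lag_{xi}$ is, up to a divergence,
\[
(\delta L,N_i-V_i)-\big(E_i(N),\delta\gamma\,\gamma^{-1}\big).
\]
By \eqref{eq:sub}, $N_i-V_i=(\partial_iq^a-v^a_i)\vartheta_a$ modulo $\kk$. Varying $p$ therefore gives $\partial_iq^a=v^a_i$, that is, $Y=N-V\in\kk$. The first term now vanishes for all variations.

Varying $q$ and $\varphi$ shows that $E(N)$ annihilates the $\vartheta_a$ and a complement of $\s$ in $\kk$. It annihilates $\Ad_\gamma\dd_-$ because $E^1\in\dd'_-$. It also annihilates $\s$, since (H1) and \eqref{eq:D} give $(E(N),k')=(\Lambda,[Y,k'])=0$ for $k'\in\s$. By \eqref{eq:dec}, $E(N)=0$.

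As in Step 3 of the proof of Theorem \ref{thm:main}, it follows that $Y\in\s$. Lemma \ref{lem:local}(b) then gives
\[
F(N)=\d_tY+\delta_{DN}V-\half[N,N]\in\kk .
\]
But $F(N)=\Ad_\gamma F^1$ also lies in $\Ad_\gamma\dd_-$, so it vanishes by \eqref{eq:dec}. This proves (c).
\end{proof}

\begin{remark}
Moduli-dependent decompositions such as \eqref{eq:dec} underlie the dynamical $r$-matrices of \cite{Fe,Ab}. Here the corresponding projector enters the coefficients of $\d t^i\wedge\d t^j$ through $M^1$.
\end{remark}

\section{Hitchin systems without stability}\label{sec:one}

We now return to mechanics. Let $\omega=0$, let all fields be independent of $x$, and let $t$ range over a box in $\mathbb R^n$ containing $0$.

\subsection{The unifying one-form}

On each disc, let $P_i(\xi,y)$ be an invariant polynomial in $y\in\g$ whose coefficients are meromorphic in $\xi$, with poles only at $\xi=0$. Writing $L=\ell\,\d\xi$, put
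\begin{equation}\label{eq:Hitchin}
H_i=\sum_{\mathsf p\in S}\Res_{\mathsf p}P_i(\xi,\ell)\,\d\xi,\qquad \widetilde V_i=\nabla P_i(\xi,\ell).
\end{equation}
Let $\mathsf K_i$ be the Hessian of $P_i$ in $y$, viewed as an operator on $\g$. Invariance gives $[\widetilde V_i,X]=\mathsf K_i[\ell,X]$. So $\widetilde V_i$ commutes with everything that commutes with $\ell$, in particular with $\ell$ and with $\widetilde V_j$.

Truncating $\widetilde V_i$ at a high order in $\xi$ gives a local hierarchy with $\alpha=0$ and $Q=0$. The two-form \eqref{eq:Lag} becomes $\d x\wedge[\Lag_{\rm H}+(L^1,M^1)]$, where
\begin{equation}\label{eq:LH}
\Lag_{\rm H}=(L,\d_t\gamma\,\gamma^{-1})-H_i\,\d t^i .
\end{equation}

Following \cite{CHSV}, we discard the multiplier and impose $L^1=\Ad_\gamma^{-1}L\in\dd'_-$ as a constraint. A smooth variation $(\delta L,\eta)\in\kk^\perp\oplus\dd$ is \emph{admissible} if it solves the linearised constraint
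\[
\Ad_\gamma^{-1}\delta L+[L^1,\eta]\in\dd'_- .
\]
A constrained pair $(\gamma,L)$ is \emph{critical} if the action of $\Lag_{\rm H}$ along every curve is stationary under admissible variations that vanish near its ends. The automorphism algebra at time $t$ is
\[
\aut_t=\{X\in\dd_-:\Ad_\gamma X\in\kk,\ [X,L^1]=0\}.
\]

\begin{theorem}\label{thm:one}
For a constrained pair $(\gamma,L)$, the following are equivalent.
\begin{enumerate}
\item[(a)] The pair is critical for $\Lag_{\rm H}$, and $\dim\aut_t$ is independent of $t$.
\item[(b)] There are smooth $M^1_i\in\dd_-$ such that
\begin{equation}\label{eq:Lax}
\partial_iL^1=[M^1_i,L^1],\qquad \Ad_\gamma M^1_i+\partial_i\gamma\,\gamma^{-1}\in\widetilde V_i+\kk .
\end{equation}
\item[(c)] There are such $M^1_i$ which also satisfy $\partial_iM^1_j-\partial_jM^1_i=[M^1_i,M^1_j]$.
\item[(d)] There are smooth families of holomorphic maps $h_I(t):U_I\to G$, for $I=0,1$, with $h_I(0)=1$ and $\d_th_0\,h_0^{-1}\in\kk$, such that
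\[
\gamma(t)=h_0\exp\big(t^i\widetilde V_i(0)\big)\,\gamma(0)\,h_1^{-1},\qquad L(t)=\Ad_{h_0}L(0).
\]
\end{enumerate}
The $M^1_i$ in (b) are unique up to elements of $\aut_t$. Every critical pair satisfies these conditions near each point of a dense open set of times.
\end{theorem}

\begin{proof}
Define a map $\rho_t:\dd_-\to(\dd/\kk)\oplus\dd'$ and elements $\beta_i$ of its target by
\[
\rho_t(X)=\big(\Ad_\gamma X,\,[X,L^1]\big),\qquad \beta_i=\big(\widetilde V_i-\partial_i\gamma\,\gamma^{-1},\,\partial_iL^1\big).
\]
Then $\ker\rho_t=\aut_t$, and \eqref{eq:Lax} reads $\rho_t(M^1_i)=\beta_i$. This gives the uniqueness statement. Since $\aut_t\subset\X$, Lemma \ref{lem:family}(i) shows that $\dim\aut_t$ is finite and upper semicontinuous. It is therefore locally constant on a dense open set, so the last statement will follow from the equivalence.

Pair a variation $v=(\delta L,\eta)$ with $(Y,Y')\in(\dd/\kk)\oplus\dd'$ by $v\cdot(Y,Y')=(\delta L,Y)+(Y',\eta)$. This pairing is nondegenerate. By the strong residue theorem, $v$ is admissible exactly when it annihilates the image of $\rho_t$. Formula \eqref{eq:var} with $\omega=0$ and $M^1=0$ gives
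\begin{equation}\label{eq:var1}
\delta\Lag_{\rm H}\equiv-(v\cdot\beta_i)\,\d t^i .
\end{equation}

\emph{(a) implies (b).} The equation $\rho_t(M^1_i)=\beta_i$ is affine. By a partition of unity, it is enough to solve it near each time, for each fixed $i$. By Lemma \ref{lem:family}(ii), we may subtract a smooth term $\rho_t(X)$ from $\beta_i$ so that its first component lies in $\xi^{-m}\dd_+/\kk$. This does not change its pairing with admissible variations.

The restriction of $\rho_t$ to $\X$ has constant rank. So its image has, locally, a smooth frame $\rho_t(X_1),\dots,\rho_t(X_r)$. Suppose that $\beta_i$ lies outside the span of this frame at some time. By nondegeneracy and finite-dimensional linear algebra, near that time there is a smooth $v=(\delta L,\eta)$ with
\[
v\cdot\rho_t(\X)=0,\qquad v\cdot\beta_i=1 .
\]
The first condition says that $\delta L+\Ad_\gamma[L^1,\eta]$ annihilates $\Ad_\gamma\X$. By Lemma \ref{lem:family}(iii), we can make $v$ admissible by subtracting from $\delta L$ a smooth element of $\xi^m\dd'_+\subset\kk^\perp$. This does not change $v\cdot\beta_i$. Multiply $v$ by a bump function and integrate \eqref{eq:var1} along a segment in the $t^i$-direction. The result is non-zero, which contradicts criticality.

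Hence $\beta_i$ is a combination of the frame. Its coefficients are smooth by Cramer's rule, which proves (b).

\emph{(b) implies (d).} Put $k_i=N_i-\widetilde V_i\in\kk$. Along the ray $s\mapsto st$, $0\le s\le1$, solve the linear equations
\[
\partial_sh_0=t^ik_i(st)\,h_0,\qquad \partial_sh_1=t^iM^1_i(st)\,h_1,\qquad h_I|_{s=0}=1 .
\]
The solutions are holomorphic on $U_I$ and smooth in $t$. The jet of $h_0$ modulo $\xi^m$ evolves in the connected Lie group with Lie algebra $\kk/\xi^m\dd_+$. Hence $\d_th_0\,h_0^{-1}\in\kk$. Using $\partial_iL=[N_i,L]$ and $[\widetilde V_i,L]=0$, we find
\[
\partial_s\big(\Ad_{h_0}^{-1}L\big)=0,\qquad
\partial_s\big(h_0^{-1}\gamma h_1\big)=t^i\widetilde V_i(0)\,h_0^{-1}\gamma h_1 .
\]
Setting $s=1$ gives (d).

\emph{(d) implies (c) and (a).} Take $M^1=\d_th_1\,h_1^{-1}$, which is flat. The $\widetilde V_i(0)$ commute with each other and with $L(0)$. So $L^1(t)=\Ad_{h_1}L^1(0)$ and $N_i=\partial_ih_0\,h_0^{-1}+\widetilde V_i$. This proves (c), and hence (b). Criticality follows from (b) and \eqref{eq:var1}.

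Finally, $\Ad_{h_0}$ preserves $\kk$, and conjugation by $\exp(t^i\widetilde V_i(0))$ fixes everything that commutes with $L(0)$. Hence $\aut_t=\Ad_{h_1}\aut_0$, which has constant dimension.
\end{proof}

Formula (d) is a version of the classical solution by factorisation \cite{STS}. With $h_I=1$, it provides a solution for all times and all initial data.

\begin{remark}
We explain how to recover \cite[Theorem 6.2.3]{Si}. In the notation used there, take $S=\{\mathsf p\}\cup\{\mathsf p_\alpha\}\cup\{\mathsf q_i\}$ and $\kk=\dd_+$. Take $\Lambda=-\Lambda_\alpha\,\d\xi/\xi$ at $\mathsf p_\alpha$ and $P_i(\xi,y)=P_i(y)/\xi$ at $\mathsf q_i$, both being zero on the other discs. If $\gamma=\varphi_\alpha^{-1}$ near $\mathsf p_\alpha$ and $\gamma=1$ near $\mathsf q_i$, then \eqref{eq:LH} is the unifying one-form of \cite{Si,CHSV}.

The variations used there preserve this form of $\gamma$, and they already imply criticality in our sense. Indeed, the gauge variations $(0,X)$ with $X\in\dd_-$, and $([\chi,L],\Ad_\gamma^{-1}\chi)$ with $\chi\in\xi^m\dd_+$, are admissible and annihilate $\beta_i$. By the Mittag-Leffler theorem on $C\setminus\{\mathsf p\}$, with parameters, they can be used to remove $\eta$ from every disc but the one at $\mathsf p$.

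Stability means that $\aut_t=0$, and then Theorem \ref{thm:one} gives a unique and flat $M^1$. The equations $\partial_iH_j=0$, obtained in \cite{Si} by varying the times, follow from (d).
\end{remark}

\subsection{A critical point with no Lax pair}

\begin{proposition}\label{prop:counter}
For the $\mathfrak{sl}_2$ rational Gaudin model with any number $r\ge3$ of simple poles, there is a smooth critical pair, with constant Hamiltonian, for which \eqref{eq:Lax} has no smooth solution $M^1$ near $t=0$.
\end{proposition}

\begin{proof}
Take $C=\mathbb CP^1$, $S=\{z_0,z_1,\dots,z_r\}\subset\mathbb C$, $\kk=\dd_+$ and $n=1$. Let $\mathsf h=\operatorname{diag}(1,-1)$, and let $\mathsf e$ be the upper triangular matrix unit. Consider
\[
L^1=\ell^1(z)\,\d z=\sum_{\nu=1}^r\frac{L_\nu}{z-z_\nu}\,\d z,\qquad L_\nu=a_\nu\mathsf h+b_\nu\mathsf e,\qquad \sum_\nu a_\nu=\sum_\nu b_\nu=0,
\]
with all $a_\nu\neq0$. Near $z_\nu$ take $\Lambda=a_\nu\mathsf h\,\d\xi/\xi$ and $\gamma=\exp(b_\nu\mathsf e/(2a_\nu))$. Near $z_0$ take $\Lambda=0$ and $\gamma=1$.

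Let $H=\half\langle\ell^1(z_0),\ell^1(z_0)\rangle$. With $M^1=\ell^1(z_0)/(z-z_0)$, equation \eqref{eq:Lax} becomes
\[
\partial_tL_\nu=\frac{[\ell^1(z_0),L_\nu]}{z_\nu-z_0}.
\]
This fixes the vector $a$. It is a linear equation for $b$, and it preserves $\sum_\nu b_\nu=0$. Since $r\ge3$, we can choose a solution with $b(0)$ not proportional to $a$.

Now replace $b(t)$ by $t^2b(t)$. For $t\ne0$ this is conjugation by $\operatorname{diag}(t,t^{-1})$, so \eqref{eq:Lax} remains solvable there. Hence $v\cdot\beta_1=0$ for every admissible $v$ and all $t\ne0$. By continuity this also holds at $t=0$. So the new pair is critical by \eqref{eq:var1}. Its Hamiltonian depends only on $a$ and is constant.

The algebra $\aut_t$ is the common centraliser of the $L_\nu$ in $\mathfrak{sl}_2$. It equals $\mathbb C\mathsf h$ at $t=0$. For small $t\neq0$ it is zero, because the $L_\nu$ then span the upper triangular subalgebra. By Theorem \ref{thm:one}, no smooth $M^1$ exists near $t=0$.
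\end{proof}

Such critical points appear only after the constraint has been imposed. By Theorem \ref{thm:main}, they are absent if the multiplier is kept.

\section{Examples}\label{sec:ex}

We now let $\omega\neq0$ and check Definition \ref{def:hier} for the two standard sources of local charges. In Sections \ref{sec:zeros} and \ref{sec:poles} we work on a single disc, and assume that $\kk$ contains every element of $\dd_+$ supported on that disc. Families attached to different discs can be combined freely, since $(DV_i,V_j)=0$ when $V_i$ and $V_j$ have disjoint supports.

\subsection{Non-ultralocal hierarchies}\label{sec:zeros}

Suppose that $\omega=w(\xi)\,\d\xi$ vanishes at the centre of the disc and that $\Lambda=0$ there. Take Hamiltonians of the form \eqref{eq:Hitchin}.

\begin{proposition}\label{prop:zeros}
If $wP_i$ and $w[\mathsf K_i,\mathsf K_j]$ are holomorphic in $\xi$, then the $H_i$ form a local hierarchy with $\alpha=0$ and $\Psi=0$. If each $P_i$ is homogeneous of degree $d_i+1\geq2$ in $y$, one can take
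\begin{equation}\label{eq:Qex}
Q_{ij}=\frac{d_i-d_j}{2(d_i+d_j)}\,\PP{V_i}{V_j}.
\end{equation}
\end{proposition}

\begin{proof}
Let $V_i$ be the polar part of $\widetilde V_i$. Both $D\widetilde V_i=\omega\partial_x\widetilde V_i$ and $D(\widetilde V_i-V_i)$ are holomorphic, which gives (H1). Since $\omega V_i$ is holomorphic, \eqref{eq:D} yields
\[
(DV_i,V_j)=(D\widetilde V_i,\widetilde V_j)=\PP{\partial_xV_i}{V_j}.
\]
Regard $\PP{\delta V_i}{V_j}$ as a polynomial one-form on a space of finite jets of $\ell$ in $\xi$. Its exterior derivative, evaluated on variations $a,b$ of $\ell$, is $\pm\Res w\langle[\mathsf K_i,\mathsf K_j]a,b\rangle\,\d\xi=0$. So the one-form has a polynomial primitive, which gives (H2).

In the homogeneous case, Euler's identity shows that $\frac{d_i}{d_i+d_j}\PP{V_i}{V_j}$ is a primitive. This gives \eqref{eq:Qex}. Finally, evaluating $\Psi$ at $M=\widetilde V_i\,\d t^i$ gives zero, because the $\widetilde V_i$ commute.
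\end{proof}

The quadratic density $\langle y,y\rangle/(2w)$ has a scalar Hessian, so it can be added to any such family. At a zero of order $r\ge2$, one may take all $\xi^{-j}P(y)$ with $P$ invariant and $2j\le r$.

At a simple zero, take $P_i(y)/\xi$. The condition is then that the Hessians of the $P_i(y)$ commute, which is equivalent to \cite[Equation (2.4)]{Ev}. For every simple $\g$ there is an infinite family of such polynomials, in which the $d_i$ run through the exponents of $\g$ modulo the Coxeter number \cite{EHMM,Ev}. Charges of this kind were attached to the zeros of a general twist function in \cite{LMV}.

With Remark \ref{rem:defects}, we obtain Lagrangian two-forms for the resulting hierarchies of affine Gaudin type, and for their analogues in any genus. Corollary \ref{cor:dihedral} gives the dihedral versions for $\Gamma$-invariant Hamiltonians.

\subsection{Affine Hitchin systems}\label{sec:poles}

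Suppose now that $\omega=\d\xi$ on the disc. Let $\Lambda$ have a pole whose leading coefficient is semisimple, with centraliser $\mathfrak l$. The diagonalisation lemma of Drinfeld and Sokolov \cite{DS} provides a formal series $g=\exp u$, with $u\in\xi\,\mathfrak l^\perp[[\xi]]$, such that
\[
\ell=\Ad_g\mu+\partial_xg\,g^{-1},\qquad \mu\in\mathfrak l(\!(\xi)\!),
\]
and such that all coefficients of $u$ and $\mu$ are local functions. Let $a_i$ be Laurent polynomials with values in the centre of $\mathfrak l$, and put $H_i=\Res\langle\mu,a_i\rangle\,\d\xi$.

These form a local hierarchy. Indeed, the series $\widetilde V_i=\Ad_ga_i$ satisfies $D\widetilde V_i=0$. With $\chi=\delta g\,g^{-1}$, we have $\delta L=\Ad_g\delta\mu\,\d\xi+D\chi$. Hence
\[
\delta H_i=(\delta L,\widetilde V_i)-\partial_x\PP\chi{\widetilde V_i}.
\]
Write $\widetilde V_i=V_i+\kappa_i$, where $\kappa_i$ collects the terms of order at least $m$. Then $DV_i=-D\kappa_i$ has no pole, which gives (H1). Also $(DV_i,V_j)=-\partial_x\PP{\kappa_i}{\widetilde V_j}$, which gives (H2).

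On an elliptic curve with $\omega=\d z$, this is the type of flow used in \cite{Kr,LOZ} for the field analogues of the Calogero--Moser and elliptic Gaudin models.

\subsection{Principal chiral model}

\paragraph{Lax description.} Take $C=\mathbb CP^1$, $S=\{0,\infty,1,-1\}$, $\Lambda=0$ and
\[
\omega=\frac{1-z^2}{2z^2}\,\d z,\qquad \kk=\{X\in\dd_+:X(0)=X(\infty)=0\}.
\]
For a field $g:T\to G$, let $\gamma=g^{-1}$ near $0$ and $\gamma=1$ on the other discs. Put $j=\d g\,g^{-1}$. The decomposition \eqref{eq:dec} holds, with $q$ given by coordinates on $G$. The constraint is solved by
\[
L^1=\omega\Big(\frac{J_+}{1-z}+\frac{J_-}{1+z}\Big),\qquad J_++J_-=j_x,
\]
and $J_+-J_-$ plays the role of the momentum.

Let $\{P^+_i\}$ and $\{P^-_i\}$ be two families of homogeneous invariant polynomials of degree at least two, each family having commuting Hessians. Put $H_i=P^-_i(J_-)-P^+_i(J_+)$ and $u^\pm_i=\nabla P^\pm_i(J_\pm)$. Then \eqref{eq:sub} gives
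\[
M^1_i=\frac{u^+_i}{1-z}+\frac{u^-_i}{1+z}.
\]

\paragraph{Lagrangian description.} Since $\omega$ has no residue at $0$, we may take $\WZ=0$. Let $\Pi$ be the Laurent projection, and put $c_i=u^+_i-u^-_i$. In the $t$-directions we find
\[
\PP{M^1}\theta=-\half\langle c,j\rangle,\qquad \PP VN=0,\qquad \PP k{N-V}=\half\langle c,u^++u^--j\rangle .
\]
We also have
\[
\PP{V_i}{V_l}=\langle u^-_i,u^-_l\rangle-\langle u^+_i,u^+_l\rangle,\qquad \Lag_{xi}=-\half\langle J_+-J_-,j_i\rangle-H_i .
\]
Now set $t^0=x$ and $u^\pm_0=J_\pm$. Let $u^\pm=u^\pm_\mu\,\d t^\mu$ with $\mu=0,\dots,n$, and let $d^\pm_\mu$ be the degree of $u^\pm_\mu$ in $J_\pm$. All the coefficients assemble into
\begin{equation}\label{eq:PCM}
\Lag_{\rm PCM}=\half\langle j,u^+-u^-\rangle+\half\langle u^+,u^-\rangle+Q^+-Q^-,
\end{equation}
where
\[
Q^\pm=\sum_{\mu<\nu}\frac{d^\pm_\mu-d^\pm_\nu}{2(d^\pm_\mu+d^\pm_\nu)}\,\langle u^\pm_\mu,u^\pm_\nu\rangle\,\d t^\mu\wedge\d t^\nu .
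\]
By Theorem \ref{thm:red}, the Euler--Lagrange equations of \eqref{eq:PCM} are
\[
j=u^++u^-,\qquad \d u^+=\d u^-=\half[u^+,u^-],
\]
and $\d\Lag_{\rm PCM}=0$ on their solutions. For $P^\pm_1=\pm\half\langle y,y\rangle$ they give $j_1=J_+-J_-$ and $\partial_1j_1=\partial_xj_x$, which is the principal chiral model. The other times are its higher local flows.

\section{Perspectives and open questions}

The two-form \eqref{eq:Lag} gives one variational description of Hitchin systems and of the local hierarchies of their field-theoretic analogues. We end by recording what has not been done.

For $\omega\ne0$, the solutions of Proposition \ref{prop:formal} are formal, and we make no claim of well-posedness. The multiplier is removed in Theorem \ref{thm:red} only under condition \eqref{eq:nondeg}. Proposition \ref{prop:counter} shows that imposing the constraint at degenerate points can create new critical points, and we do not know the analogue of Theorem \ref{thm:one} for $\omega\neq0$.

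We have also considered only phase spaces defined by a defect $(\kk,\Lambda)$. It would be interesting to include other realisations of affine Gaudin models, and boundary conditions that treat the times differently, such as those of \cite{Bi}.

\begin{thebibliography}{EHMM}
\small
\bibitem[Ab]{Ab} R.~Abedin, \emph{The $r$-matrix structure of Hitchin systems via loop group uniformization}, arXiv:2401.01327.
\bibitem[BSV]{BSV} M.~Benini, A.~Schenkel and B.~Vicedo, \emph{Homotopical analysis of 4d Chern--Simons theory and integrable field theories}, arXiv:2008.01829.
\bibitem[Bi]{Bi} R.~Bittleston, \emph{Non-linear Schr\"odinger and Korteweg--de Vries from 4d Chern--Simons theory}, arXiv:2611.39230.
\bibitem[CDS]{CDS} V.~Caudrelier, M.~Dell'Atti and A.A.~Singh, \emph{Lagrangian multiforms on coadjoint orbits for finite-dimensional integrable systems}, Lett. Math. Phys. \textbf{114}, 34 (2024).
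\bibitem[CHSV]{CHSV} V.~Caudrelier, D.~Harland, A.A.~Singh and B.~Vicedo, \emph{The 3d mixed BF Lagrangian 1-form: a variational formulation of Hitchin's integrable system}, Commun. Math. Phys. \textbf{407}, 40 (2026), arXiv:2509.05127.
\bibitem[CSV]{CSV} V.~Caudrelier, A.A.~Singh and B.~Vicedo, \emph{Lagrangian multiform for cyclotomic Gaudin models}, SIGMA \textbf{20}, 100 (2024).
\bibitem[CStV]{CStV} V.~Caudrelier, M.~Stoppato and B.~Vicedo, \emph{Classical Yang--Baxter equation, Lagrangian multiforms and ultralocal integrable hierarchies}, arXiv:2201.08286.
\bibitem[CY]{CY} K.~Costello and M.~Yamazaki, \emph{Gauge theory and integrability, III}, arXiv:1908.02289.
\bibitem[DS]{DS} V.G.~Drinfeld and V.V.~Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. \textbf{30}, 1975--2036 (1985).
\bibitem[Ev]{Ev} J.M.~Evans, \emph{Integrable sigma-models and Drinfeld--Sokolov hierarchies}, arXiv:hep-th/0101231.
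\bibitem[EHMM]{EHMM} J.M.~Evans, M.~Hassan, N.J.~MacKay and A.J.~Mountain, \emph{Local conserved charges in principal chiral models}, Nucl. Phys. B \textbf{561}, 385--412 (1999).
\bibitem[Fe]{Fe} G.~Felder, \emph{The KZB equations on Riemann surfaces}, in Sym\'etries quantiques (Les Houches, 1995), North-Holland (1998).
\bibitem[Hi]{Hi} N.~Hitchin, \emph{Stable bundles and integrable systems}, Duke Math. J. \textbf{54}, 91--114 (1987).
\bibitem[KS]{KS} K.~Kodaira and D.C.~Spencer, \emph{On deformations of complex analytic structures, III}, Ann. of Math. \textbf{71}, 43--76 (1960).
\bibitem[Kr]{Kr} I.~Krichever, \emph{Vector bundles and Lax equations on algebraic curves}, arXiv:hep-th/0108110.
\bibitem[LMV]{LMV} S.~Lacroix, M.~Magro and B.~Vicedo, \emph{Local charges in involution and hierarchies in integrable sigma-models}, JHEP \textbf{09}, 117 (2017).
\bibitem[LOZ]{LOZ} A.~Levin, M.~Olshanetsky and A.~Zotov, \emph{2d integrable systems, 4d Chern--Simons theory and affine Higgs bundles}, arXiv:2202.10106.
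\bibitem[LN]{LN} S.~Lobb and F.~Nijhoff, \emph{Lagrangian multiforms and multidimensional consistency}, J. Phys. A \textbf{42}, 454013 (2009).
\bibitem[PV]{PV} M.~Petrera and M.~Vermeeren, \emph{Variational symmetries and pluri-Lagrangian structures for integrable hierarchies of PDEs}, Eur. J. Math. \textbf{7}, 741--765 (2021).
\bibitem[STS]{STS} M.A.~Semenov-Tian-Shansky, \emph{What is a classical $r$-matrix?}, Funct. Anal. Appl. \textbf{17}, 259--272 (1983).
\bibitem[Si]{Si} A.A.~Singh, \emph{Lie dialgebras, gauge theory, and Lagrangian multiforms for integrable models}, PhD thesis, University of Leeds (2025), arXiv:2602.11306.
\bibitem[SNC]{SNC} D.~Sleigh, F.~Nijhoff and V.~Caudrelier, \emph{Variational symmetries and Lagrangian multiforms}, Lett. Math. Phys. \textbf{110}, 805--826 (2020).
\bibitem[VV]{VV} P.~Vergallo and M.~Vermeeren, \emph{Duality of Hamiltonian and Lagrangian formulations for integrable systems}, arXiv:2604.19655.
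\bibitem[Vi]{Vi} B.~Vicedo, \emph{On integrable field theories as dihedral affine Gaudin models}, Int. Math. Res. Not. \textbf{2020}, 4513--4601 (2020).
\bibitem[ZHW]{ZHW} W.~Zeng, Y.~He and X.~Wu, \emph{Physical local charges in doubled four-dimensional Chern--Simons theory and a diagonal coset realization}, arXiv:2610.16271.
\end{thebibliography}

\end{document}
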